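\documentclass[a4paper,11pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,framed,xcolor}
\usepackage{hyperref}
\definecolor{shadecolor}{gray}{0.9}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbf P}
\newcommand{\nb}{\mathbf n}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\co}{\mathrm c}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\qc}{q_{\mathrm c}}
\newcommand{\Kc}{K_{\mathrm c}}
\newcommand{\ths}{\theta_{\mathrm{sp}}}
\newcommand{\tht}{\theta_{\mathrm t}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vn}{\varnothing}
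\newcommand{\cn}{\leftrightarrow}
\newcommand{\ncn}{\nleftrightarrow}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Sharp mean-field asymptotics of the quantum Ising susceptibility\\ at almost every transverse field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider the nearest-neighbor Ising model on $\Z^d$, $d>4$, with coupling $J$ and transverse field $q$. It has a phase transition at positive temperature for $q$ below a threshold $\qc\le2dJ$. Kamijima and Sakai proved that the susceptibility $\chi$ is of order $(\bc-\beta)^{-1}$ when $q$ is small. We prove that $(\bc-\beta)\chi$ has a positive and finite limit for every $q\in[0,\qc)$ outside a relatively closed set of measure zero. This set contains no $q\le dJ$ and, in high dimensions, no $q\le(2d-2)J$. We do not prove that it is empty. The main step is to show that $1/\chi$ is continuously differentiable up to the critical curve, which is therefore of class $C^1$. For $d=4$ we obtain the exponent $\gamma=1$, up to a logarithm, for almost every $q<\qc$.
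\end{abstract}

\tableofcontents

\section{Introduction and the main results}

\subsection{Introduction}
Above four dimensions, the susceptibility of the classical nearest-neighbor Ising model diverges with the mean-field exponent $\gamma=1$. Aizenman~\cite{A82} derived this from random currents and the infrared bound of Fr\"ohlich, Simon and Spencer~\cite{FSS}. Aizenman and Graham~\cite{AG} extended the result to $d=4$ with a logarithmic loss. Much later, Panis~\cite{P24} proved for $d>4$ that $(\bc-\beta)\chi$ converges, using the mixing property of currents due to Aizenman and Duminil-Copin~\cite{ADC}.

A transverse field $q$ turns the model into a quantum spin system. Its random-current representation was developed by Bj\"ornberg and Grimmett~\cite{BG} and by Crawford and Ioffe~\cite{CI}. Bj\"ornberg~\cite{B13} proved a space-time infrared bound and deduced $\gamma=1$ for $d>4$ when, at fixed temperature, a critical point is approached by increasing $J$ and decreasing $q$ together. Both changes increase $\chi$.

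Cooling the system is harder to analyze, because it increases both $\beta J$ and $\beta q$, and these have opposite effects on $\chi$. Kamijima and Sakai~\cite[Theorem~1.2]{KS} showed that the first effect wins if $q$ is small. They require $2q(1+10d\beta JB)<2dJ$, where $B$ is the space-time bubble diagram. Under this condition they prove that $\chi$ is increasing near $\bc$ and comparable to $(\bc-\beta)^{-1}$. We know of no stronger result for this limit when $q>0$.

Here we remove the smallness condition, apart from a null set of fields, and we replace the two-sided bound by an asymptotic equality. The two effects cancel to first order exactly when the ray $\beta\mapsto(\beta J,\beta q)$ is tangent to the critical curve. We prove that this curve is $C^1$, so that by Sard's theorem almost no ray is tangent to it. A version of the Aizenman--Graham inequality with good constants then rules out tangency on an explicit interval of fields, which is most of $[0,\qc)$ when $d$ is large.

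\subsection{The model}
Let $\Lambda=(\Z/L\Z)^d$ with $L\ge4$ even, identified with a box centered at the origin $o$. Write $S_x^{(1)}$ and $S_x^{(3)}$ for the first and third Pauli matrices acting on the factor $x$ of $(\mathbb C^2)^{\otimes\Lambda}$. For $J>0$ and $q\ge0$, let
\[
H_\Lambda=-J\sum_{\{x,y\}:x\sim y}S_x^{(3)}S_y^{(3)}-q\sum_xS_x^{(1)}.
\]
For $\bm o=(0,o)$ and $\bm x=(t,x)\in[0,1]\times\Lambda$, the two-point function and the susceptibility are
\[
G_\Lambda(\bm x)=G_\Lambda(\bm o,\bm x)=\frac{\operatorname{Tr}[S_o^{(3)}e^{-t\beta H_\Lambda}S_x^{(3)}e^{-(1-t)\beta H_\Lambda}]}{\operatorname{Tr}[e^{-\beta H_\Lambda}]},\qquad
\chi=\lim_{L\to\infty}\int G_\Lambda(\bm x)\dd\bm x,
\]
where $\int\dd\bm x=\int_0^1\dd t\sum_x$ and time is periodic. This is the normalization of~\cite{KS}. The limit exists in $(0,\infty]$ by Lemma~\ref{lem:G}, and it depends only on
\[
p=(K,s)=(\beta J,\beta q)\in[0,\infty)^2.
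\]
The subcritical region and the critical curve are given by
\[
\Rc=\{p:\chi(p)<\infty\},\qquad \Kc(s)=\inf\{K:\chi(K,s)=\infty\}.
\]
For fixed $J$, we set
\[
\bc(q)=\inf\{\beta:\chi(\beta J,\beta q)=\infty\},\qquad \qc=\sup\{q:\bc(q)<\infty\}.
\]
We also need the random-walk integrals
\[
I_j=\int_{[-\pi,\pi]^d}\frac{\hat D(k)^2}{(1-\hat D(k))^j}\frac{\mathrm dk}{(2\pi)^d}\quad(j=1,2),\qquad \hat D(k)=\frac1d\sum_{i=1}^d\cos k_i.
\]
We will see in Section~\ref{ss:curve} that $2dJ/(1+I_1)\le\qc\le2dJ$. Throughout, $f\sim g$ means $f/g\to1$.

\subsection{Main results}

\begin{shaded}
\begin{theorem}[Divergence in the temperature]\label{thm:main}
Let $d>4$ and $J>0$. There is a relatively closed set $\Ec\subset[0,\qc)$ of Lebesgue measure zero with the following properties.
\begin{enumerate}
\item[(i)] For every $q\in[0,\qc)\setminus\Ec$, the susceptibility is strictly increasing in $\beta$ on some interval $[\beta_0,\bc)$, and there is $A(q)\in(0,\infty)$ such that
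\[
\chi\sim\frac{A(q)}{\bc-\beta}\qquad\text{as }\beta\uparrow\bc.
\]
On $[0,\qc)\setminus\Ec$, the function $A$ is continuous and $\bc$ is $C^1$.
\item[(ii)] $\Ec\cap[0,dJ]=\vn$.
\item[(iii)] For every $c>3/2$, we have $\Ec\cap[0,(2d-c)J]=\vn$ if $d$ is large enough.
\end{enumerate}
\end{theorem}
\end{shaded}

Since $\qc\le2dJ$, there are no exceptions in the lower half of $[0,\qc)$ in any dimension $d>4$. In high dimensions, they can only occur in a fraction less than $1/d$ of this interval. Theorem~\ref{thm:main} rests on a description of $\chi$ near the critical curve that has no exceptional points.

\begin{shaded}
\begin{theorem}[The critical curve]\label{thm:curve}
Let $d>4$. Then $\Kc$ is $C^1$ on $[0,\infty)$, and $\Kc'(s)>0$ for $s>0$. The function $1/\chi$ is $C^1$ on $\Rc=\{K<\Kc(s)\}$, and its gradient extends continuously to $\overline\Rc$. There is a continuous function $a_\co:[0,\infty)\to(0,1]$ such that, for every $s_0\ge0$,
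\[
\chi(K,s)\sim\frac1{2d\,a_\co(s_0)\,(\Kc(s)-K)}\qquad\text{as }(K,s)\to(\Kc(s_0),s_0)\text{ within }\Rc.
\]
\end{theorem}
\end{shaded}

This gives sharp asymptotics along every line not tangent to the curve. It includes the lines of \cite[Theorem~1.3]{B13}. It also includes the isothermal limit $q\downarrow q_0>0$ at fixed $J$, which, as noted in~\cite{KS}, is not covered there.

\begin{shaded}
\begin{theorem}[Four dimensions]\label{thm:four}
Let $d=4$ and $J>0$. For almost every $q\in[0,\qc)$ there are $c,C\in(0,\infty)$ such that, for $\beta<\bc$ close to $\bc$,
\[
\frac c{\bc-\beta}\le\chi\le\frac{C\,|\log(\bc-\beta)|}{\bc-\beta}.
\]
\end{theorem}
\end{shaded}

\begin{remark}
We expect that $\Ec=\vn$, but we have not been able to prove it. It would follow from $s\Kc'(s)<\Kc(s)$ for all $s$, a strict form of the absence of reentrance. A covering inequality of Watanabe~\cite[Theorem~D]{W26} compares $\beta$ with its integer multiples, but it gives no control of this derivative, and we do not use it.
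\end{remark}

\subsection{Organization}
In Section~\ref{s:main} we deduce the three theorems from two propositions about the gradient of $1/\chi$. The first consists of differential inequalities, and the second is a continuity statement. Section~\ref{s:rc} sets up the random-current representation. The propositions are proved in Sections~\ref{s:diff} and~\ref{s:cont}.

From now on $d\ge4$. The letter $C$ denotes finite constants that may depend on $d$ and are uniform for $p$ in a bounded set. They never depend on the volume or on the time mesh introduced below.

\section{Mean-field asymptotics of the susceptibility}\label{s:main}

\subsection{Discretization and bounds on the two-point function}
For a finite graph $V$ and $n\ge3$, consider the classical Ising model on $\Gamma=(\frac1n\Z/\Z)\times V$ with weight $\prod_{e=uv}(1+\theta_e\sigma_u\sigma_v)$. A \emph{spatial} edge joins $(t,x)$ to $(t,y)$ for $x\sim y$, and a \emph{temporal} edge joins $(t,x)$ to $(t+\frac1n,x)$. Their parameters are, respectively,
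\[
\ths=\tanh(K/n),\qquad\tht=e^{-2s/n}.
\]
A \emph{line} is the set of vertices with a given spatial coordinate. On $\Gamma$, the symbol $\int\dd\bm x$ means $\frac1n\sum_{\bm x}$. By Griffiths' inequalities, two spins on the same line have correlation at least $e^{-2s}$, even if one edge is deleted.

By the Lie--Trotter formula, the two-point function on $\Gamma$ converges as $n\to\infty$ to the quantum two-point function $G_V$, uniformly in time and locally uniformly in $p$. Classical correlation inequalities therefore pass to $G_V$. In particular, $G_{B_R}$ increases to a limit $G$ as $R\to\infty$, where $B_R=\{-R,\dots,R\}^d$. Let
\[
\bar G(x)=\int_0^1G(t,x)\dd t,\qquad \hat G(\omega,k)=\int e^{i\omega t+ik\cdot x}G(\bm x)\dd\bm x\quad(\omega\in2\pi\Z).
\]
The next lemma is essentially known. We include a proof because the infrared bound of~\cite{B13} carries a factor $48$, which is too large for our purpose.

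\begin{shaded}
\begin{lemma}\label{lem:G}
We have $\chi=\int G$. If $p\in\Rc$, then $G_\Lambda\to G$ uniformly and in $L^1$. If also $K>0$, then
\begin{equation}\label{eq:IR}
0\le\hat G(\omega,k)\le\Big(2dK(1-\hat D(k))+\frac{\omega^2}{4s}\Big)^{-1},\qquad G(t,x)\le\frac C{K(1+|x|)^{d-2}},
\end{equation}
where the term $\omega^2/4s$ is absent for $\omega=0$.
\end{lemma}
\end{shaded}

\begin{proof}
Let $\varphi_R=K\sum\int_0^1G_{B_R}(t,y)\dd t$, the sum being over pairs $y\sim z$ with $y\in B_R$ and $z\notin B_R$. For large $L$, Griffiths' inequality and the Simon--Lieb inequality (Lemma~\ref{lem:simon} with $n\to\infty$) give
\[
0\le G_\Lambda-G_{B_R}\le\varphi_R,\qquad \int G_\Lambda\le\int G_{B_R}+\varphi_R\int G_\Lambda.
\]
If $\int G<\infty$, then $\varphi_R\to0$. The first two assertions follow.

The bound at $\omega=0$ is that of Dyson, Lieb and Simon~\cite[Theorem~4.1]{DLS}; see also~\cite[Section~1]{B13}. Let $\omega\ne0$ and $O=|\Lambda|^{-1/2}\sum_xe^{ik\cdot x}S^{(3)}_x$. Take an eigenbasis of $\beta H_\Lambda$, with eigenvalues $E_i$ and Gibbs weights $\pi_i$. Let $\nu$ be the positive measure that puts mass $|O_{ji}|^2(\pi_i-\pi_j)(E_j-E_i)$ at $E_j-E_i$ for each pair $(i,j)$. Expanding the trace gives
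\[
\hat G_\Lambda(\omega,k)=\int\frac{\nu(\mathrm dE)}{E^2+\omega^2},\qquad
\int\frac{\nu(\mathrm dE)}{E^2}\le\hat G_\Lambda(0,k),\qquad
\nu(\mathbb R)=\langle[O^*,[\beta H_\Lambda,O]]\rangle=4s\langle S_o^{(1)}\rangle\le4s.
\]
Jensen's inequality for the concave function $y\mapsto y/(1+\omega^2y)$, with $y=E^{-2}$, yields $\hat G_\Lambda(\omega,k)^{-1}\ge\hat G_\Lambda(0,k)^{-1}+\omega^2/4s$. Now let $L\to\infty$.

The bound at $\omega=0$ implies $\sum_{y\in B_R}\bar G(y)\le C(1+R)^2/K$. The Messager--Miracle-Sol\'e inequalities~\cite{MMS}, applied to spatial reflections, give $\bar G(x)\le\bar G(y)$ when $\|y\|_1\le\|x\|_\infty$. Finally, $G(t,x)\le e^{2s}\bar G(x)$ by Griffiths' inequality. These three facts give the pointwise bound.
\end{proof}

Let $g$ be the two-point function at $K=0$. It is supported on the line of $o$, and
\[
\hat g(\omega)=\frac{\tanh s}s\,\frac1{1+y_\omega^2},\qquad y_\omega=\frac\omega{2s},\qquad\sum_\omega\hat g(\omega)=1.
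\]
Since $\hat g(0)\le\bar G(o)$, the infrared bound shows that
\begin{equation}\label{eq:z}
2dK\,\frac{\tanh s}s\le1+I_1\qquad(p\in\Rc).
\end{equation}
We next estimate the open bubble $W=\int G(\bm o,\bm x)G(\bm x,\bm e)\dd\bm x$, where $\bm e=(0,e_1)$ and $e_1$ is a unit vector.

\begin{shaded}
\begin{lemma}\label{lem:W}
Let $d>4$, $p\in\Rc$ and $r=s/(2dK)\in(0,1]$. Then
\[
2dKW\le w:=(I_1+I_1^2+I_2)\,\Sigma,\qquad\text{where}\quad\Sigma=\sum_\omega\frac{\hat g(\omega)}{(1+ry_\omega^2)^2}\le1.
\]
\end{lemma}
\end{shaded}

\begin{proof}
Let $D$ denote averaging over the $2d$ spatial neighbors, so that $W=(D*G*G)(\bm o)$. Lemma~\ref{lem:simon}, applied to a single line, gives $G\le g+2dK\,g*D*G$. We use this twice. Since $(D*g*g)(\bm o)=0$, we get
\[
W\le2dK\,(D*D*g*G*G)(\bm o)+2dK\,(D*D*g*g*G)(\bm o).
\]
In Fourier space both integrands are nonnegative. By \eqref{eq:IR} and \eqref{eq:z},
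\[
2dK\hat G\le(1+ry_\omega^2-\hat D)^{-1},\qquad 2dK\hat g(\omega)\le\frac{1+I_1}{1+ry_\omega^2}.
\]
For $c\ge1$, the average over $k$ of $\hat D^2(c-\hat D)^{-j}$ is at most $c^{-j}I_j$, because all moments of $\hat D$ are nonnegative. The claim follows.
\end{proof}

\subsection{Regularity of the critical curve}\label{ss:curve}
For each $L$, fix $n=n(L)\ge L$ so large that the two-point function $G_L$ of the discretized torus, viewed as a step function of time, is within $L^{-d-1}$ of $G_\Lambda$ for all $K,s\le L$. Define $\chi_L$ and $W_L$ from $G_L$, and let
\[
F_L=\frac1{\chi_L},\qquad F=\frac1\chi,\qquad a_L=-\frac1{2d}\frac{\partial F_L}{\partial K},\qquad b_L=\frac{\partial F_L}{\partial s}.
\]
Then $F_L\to F$ everywhere. On $\Rc$, we have $G_L\to G$ uniformly and in $L^1$, and hence $W_L\to W$.

\begin{shaded}
\begin{proposition}[Differential inequalities]\label{prp:diff}
For all $p$ and $L$,
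\begin{gather}
0\le a_L\le1,\qquad0\le b_L\le1-e^{-2s},\label{eq:d1}\\
1\le a_L+W_L\big(2dKa_L+s\min\{2b_L,\,1-e^{-4s}\}+F_L\big),\label{eq:d2}\\
b_L\le C(a_L+F_L).\label{eq:d3}
\end{gather}
Moreover, if $1/L\le\varepsilon\le1/5$, then
\begin{equation}\label{eq:d4}
b_L\ge\tfrac12\varepsilon K(1-e^{-4s\varepsilon})(a_L-C\varepsilon-2F_L).
\end{equation}
\end{proposition}

\begin{proposition}[Continuity of the gradient]\label{prp:cont}
Let $d>4$, $p_0\in\overline\Rc$ and $\varepsilon>0$. There is a neighborhood $U$ of $p_0$ such that
\[
\limsup_{L\to\infty}|\nabla F_L(p)-\nabla F_L(p')|\le\varepsilon\qquad\text{for all }p,p'\in U\cap\Rc.
\]
\end{proposition}
\end{shaded}

We first record some consequences of Proposition~\ref{prp:diff}, valid for all $d\ge4$. By \eqref{eq:d1}, $F$ is Lipschitz, nonincreasing in $K$ and nondecreasing in $s$. Thus $\Rc=\{K<\Kc(s)\}$, and $\Kc$ is nondecreasing. Since $F(0,s)=s\coth s$, \eqref{eq:d1} and \eqref{eq:z} give
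\begin{equation}\label{eq:Kc}
s\coth s\le2d\Kc(s)\le(1+I_1)\,s\coth s.
\end{equation}
By \eqref{eq:d3}, the function $t\mapsto e^{-Ct}F_L(K+Ct,s+t)$ is nonincreasing for small $t\ge0$. Letting $L\to\infty$ at $K=\Kc(s)$ gives $\Kc(s+t)\le\Kc(s)+Ct$. So $\Kc$ is locally Lipschitz. Combining \eqref{eq:d2} and \eqref{eq:d3}, we also get
\begin{equation}\label{eq:alow}
1\le C(1+W_L)(a_L+F_L).
\end{equation}

Let
\[
Q(s)=\frac{Js}{\Kc(s)}.
\]
For $q>0$, the point $(\beta J,\beta q)$ lies in $\Rc$ if and only if $Q(\beta q)<q$. Hence $\qc=\sup Q$, which lies between $2dJ/(1+I_1)$ and $2dJ$ by \eqref{eq:Kc}. For $0\le q<\qc$,
\begin{equation}\label{eq:sq}
\bc(q)=\Kc(s_q)/J,\qquad\text{where}\quad s_q=\min\{s:Q(s)=q\}=q\bc(q).
\end{equation}

Any two points $(K,s),(K',s')\in\Rc$ are joined in $\Rc$ by two axis-parallel segments that meet at $(K\wedge K',s\vee s')$. We call this the \emph{corner path}.

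\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Choose a subsequence along which the bounded sequence $(a_L,b_L)$ converges on a countable dense subset of $\Rc$. By Proposition~\ref{prp:cont}, it converges at every point of $\Rc$, and its limit $(a,b)$ extends continuously to $\overline\Rc$. Bounded convergence along segments shows that $F$ is $C^1$ on $\Rc$, with $\nabla F=(-2da,b)$.

Fix a critical point $p_0=(\Kc(s_0),s_0)$. By \eqref{eq:IR}, $W$ is bounded on $\Rc$ near $p_0$. Since $F(p_0)=0$, \eqref{eq:alow} gives $a_\co(s_0):=a(p_0)>0$. If $s_0>0$, then \eqref{eq:d4} with small $\varepsilon$ gives $b(p_0)>0$.

Integration along the corner path yields
\[
F(p')-F(p)=\nabla F(p_0)\cdot(p'-p)+o(|p'-p|)\qquad\text{as }p,p'\to p_0,
\]
first in $\Rc$ and then, by continuity, in $\overline\Rc$. Taking both points on the critical curve, we find
\begin{equation}\label{eq:slope}
\Kc'(s_0)=\frac{b(p_0)}{2d\,a(p_0)},
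\end{equation}
which is continuous in $s_0$. Taking $p=(\Kc(s),s)$ and $p'=(K,s)$ gives the asymptotics of $\chi$.
\end{proof}

\subsection{Proof of the divergence in the temperature}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The function $Q$ is $C^1$, and $Q'(s_q)\ge0$ by the definition of $s_q$. Let
\[
\Ec=\{q\in[0,\qc):Q'(s_q)=0\}.
\]
This set consists of critical values of a $C^1$ function of one variable, so it is null by Sard's theorem. Note that $0\notin\Ec$, since $Q'(0)=J/\Kc(0)$.

Let $q\notin\Ec$. Since $Q<q$ on $[0,s_q)$, the map $q'\mapsto s_{q'}$ agrees near $q$ with the local inverse of $Q$ at $s_q$. Hence the complement of $\Ec$ is relatively open, and $\bc$ is $C^1$ on it by \eqref{eq:sq}. By \eqref{eq:slope},
\[
\lim_{\beta\uparrow\bc}\frac{\mathrm d}{\mathrm d\beta}F(\beta J,\beta q)=-2d\,a_\co(s_q)\big(J-q\Kc'(s_q)\big)=-2d\,a_\co(s_q)\Kc(s_q)Q'(s_q).
\]
This limit is negative and continuous in $q$. Denoting it by $-1/A(q)$ proves (i).

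For (ii) and (iii), let $q\in\Ec$. Consider the critical point with $s=s_q>0$, at which $r=s/(2dK)=q/(2dJ)$. There $a=rb$ by \eqref{eq:slope}, and by \eqref{eq:Kc},
\begin{equation}\label{eq:rs}
r\le\tanh s\le(1+I_1)r.
\end{equation}
In \eqref{eq:d1} and \eqref{eq:d2}, let $L\to\infty$, apply Lemma~\ref{lem:W}, and let $p$ tend to this critical point. We obtain $1\le a(1+w)+rw(1-e^{-4s})$, and therefore
\begin{equation}\label{eq:crit}
1\le r(1-e^{-2s})+rw\,(2-e^{-2s}-e^{-4s}).
\end{equation}

(ii) For uniform $k$, the variable $\hat D(k)$ is an average of $d$ i.i.d.\ symmetric variables. By Jensen's inequality its even moments, and hence $I_1$ and $I_2$, are nonincreasing in $d$. For $d=5$, the averages of $(1-\hat D)^{-1}$ and $(1-\hat D)^{-2}$ are $1.1563\ldots$ and $1.9349\ldots$ (see~\cite{HS}). They equal $1+I_1$ and $1+2I_1+I_2$. So for all $d\ge5$,
\[
I_1\le0.157,\qquad I_2\le0.623,\qquad I_1+I_1^2+I_2\le0.805.
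\]
Suppose that $r\le1/2$. Then \eqref{eq:rs} gives $\tanh s\le0.5785$, so $s\le0.661$ and $e^{-2s}\ge0.267$. For $\omega\ne0$, we have $ry_\omega^2\ge\pi^2\tanh s/(1.157s^2)>9$. These frequencies contribute at most $0.01$ to $\Sigma$. Since $s\ge\operatorname{artanh}r\ge r+r^3/3$,
\[
r\hat g(0)\le\frac{r^2}{\operatorname{artanh}r}\le\frac r{1+r^2/3}\le\frac6{13}.
\]
Thus $rw\le0.805\,(\frac6{13}+0.005)\le0.376$. The right side of \eqref{eq:crit} is then at most $0.3665+1.662\times0.376<0.992$, a contradiction.

(iii) We have $I_1,I_2=\frac1{2d}+O(d^{-2})$. Indeed, $\hat D^2$ has average $\frac1{2d}$, and the remainder is at most a constant times the average of $\hat D^4(1-\hat D^2)^{-2}$, which is $O(d^{-2})$ by the Schwarz inequality. Now let $d\to\infty$, with any choice of $q\in\Ec$. By \eqref{eq:crit}, $1\le r(1+2w)$. So $r\to1$, and $s\to\infty$ by \eqref{eq:rs}. Then $\Sigma$ is a Riemann sum of mesh $\pi/s$, and
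\[
\Sigma\to\frac1\pi\int_{\mathbb R}\frac{\mathrm dy}{(1+y^2)^3}=\frac38.
\]
Hence $w=(3+o(1))/(8d)$, and $q/J=2dr\ge2d-\frac32-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We work in $\Rc$ near a critical point. Splitting the integral at $|x|=\sqrt\chi$ and using \eqref{eq:IR}, we get $W\le\int G^2\le C\log\chi$. By \eqref{eq:alow} and Fatou's lemma, $-\partial_KF\ge c/\log(1/F)$ for almost every $K$, with $c>0$. Let $\delta=\Kc(s)-K$. Integrating in $K$, and using \eqref{eq:d1} as well, we obtain
\[
c\,\delta\le F\log(e/F),\qquad F\le2d\,\delta.
\]
Since $Q$ is locally Lipschitz, it maps the set where $Q'$ vanishes or does not exist onto a null set. For every other $q\in(0,\qc)$, we have $Q'(s_q)>0$. Along the ray, $\delta=\Kc(\beta q)(q-Q(\beta q))/q$ is then comparable to $\bc-\beta$.
\end{proof}

\section{Random currents on the discretized torus}\label{s:rc}
In the rest of the paper we work on $\Gamma$ and denote its vertices by plain letters. We drop the index $L$ from $G_L,\chi_L,F_L,W_L,a_L,b_L$ until Section~\ref{ss:end}. We assume $K,s>0$. The resulting inequalities between correlation functions extend to $K=0$ and $s=0$ by continuity.

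\subsection{Source switching and its consequences}
A current $\nb$ assigns a nonnegative integer to each edge. Its weight is $\prod_e(\operatorname{artanh}\theta_e)^{\nb(e)}/\nb(e)!$, and its sources are the vertices where the total incident current is odd. Let $\Pb^A$ be the weight restricted to currents with source set $A$, divided by the total weight of the sourceless currents. Thus $\Pb^A$ has total mass $\langle\sigma_A\rangle$, and \emph{it is not normalized}. We write $\Pb^{A,B}=\Pb^A\otimes\Pb^B$ and $xy=\{x\}\sd\{y\}$. Square brackets denote integration.

An edge is open if $\nb_1+\nb_2$ is positive on it. Connections $x\cn y$ and clusters $\Cc(x)$ refer to open edges. For a vertex set $S$, let $G_S$ be the two-point function of the induced subgraph, with $G_S(x,y)=0$ unless $x,y\in S$. The facts in this subsection are standard, and they hold on every finite graph.

\begin{shaded}
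\begin{lemma}[Switching \cite{GHS,A82}]
Let $E$ be a set of edges. Let $\Phi$ depend only on $\nb_1+\nb_2$ and on the values of $\nb_1,\nb_2$ outside $E$. Then
\[
\Pb^{A,B}[\Phi;\,x\cn y\text{ in }E]=\Pb^{A\sd xy,B\sd xy}[\Phi;\,x\cn y\text{ in }E].
\]
\end{lemma}
\end{shaded}

This is the usual switching lemma on $E$, applied after freezing both currents elsewhere. We also condition on clusters. Let $\Cc$ be the cluster of a fixed vertex. Suppose that $\Phi$ depends only on $\Cc$ and the currents inside it, and that it vanishes unless $A\subset\Cc$. Summing over the first current in $\Cc^\co$ gives
\begin{equation}\label{eq:cond}
\Pb^{A\sd xy,B}[\Phi;\,x,y\notin\Cc]=\Pb^{A,B}[\Phi\,G_{\Cc^\co}(x,y)].
\end{equation}
The same holds with the two currents exchanged.

We will use the following connection estimates (see~\cite{ADC}):
\begin{align}
\Pb^{xy,\vn}[x\cn u]&=G(x,u)G(u,y),\label{eq:one}\\
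\Pb^{xy,\vn}[x\cn u,\,x\cn v]&\le G(x,u)G(u,v)G(v,y)+G(x,v)G(v,u)G(u,y).\label{eq:two}
\end{align}
The first is immediate from switching. For the second, write $G'=G_{\Cc(v)^\co}\le G$. By switching and \eqref{eq:cond}, the left side equals
\[
\Pb^{xu,uy}[u\cn v]=\Pb^{\vn,\vn}[G(x,u)G(u,y)-G'(x,u)G'(u,y)].
\]
The integrand is at most $G(x,u)(G-G')(u,y)+(G-G')(x,u)G(u,y)$. Now $\Pb^{\vn,\vn}[(G-G')(u,y)]=G(u,v)G(v,y)$ by \eqref{eq:cond} and \eqref{eq:one}, and similarly for the other term.

For an edge $e=uv$, the symbols $G^e$, $\langle\cdot\rangle^e$ and $\Pb_e$ refer to the graph without $e$. Let
\[
\rho_e=\frac1{1+\theta_eG^e(u,v)}\in[\tfrac12,1].
\]
Summing $\Pb^A$ over the even values of $\nb(e)$ gives $\rho_e\Pb_e^A$. Summing over the odd values gives $\theta_e\rho_e\Pb_e^{A\sd uv}$. In particular,
\begin{equation}\label{eq:del}
G(u,x)=\rho_e\big(G^e(u,x)+\theta_eG^e(v,x)\big),\qquad
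\frac{\partial\langle\sigma_A\rangle}{\partial\theta_e}=\rho_e^2\,\langle\sigma_A;\sigma_u\sigma_v\rangle^e,
\end{equation}
where the semicolon inside $\langle\cdot\rangle$ denotes covariance.

The next lemma is a form of the Simon--Lieb inequality~\cite{Si,Li}; compare~\cite{DT}.

\begin{shaded}
\begin{lemma}\label{lem:simon}
For $x\in S$ and any $y$,
\[
G(x,y)-G_S(x,y)\le\sum_{e=z'z:\ z'\in S,\ z\notin S}G_S(x,z')\,\theta_e\rho_e\,G^e(z,y).
\]
\end{lemma}
\end{shaded}

\begin{proof}
Take $\nb_1$ according to $\Pb^{xy}$, and let $\nb_2$ be a sourceless current on $S$. By switching, the left side is the mass of the event that $x$ is not connected to $y$ in $S$. On this event, a path of $\nb_1$-odd edges from $x$ to $y$ first leaves $S$ through some edge $e=z'z$. Then $x\cn z'$ in $S$ and $\nb_1(e)$ is odd. By switching again, this has mass $G_S(x,z')\,\Pb^{z'y}[\nb(e)\text{ odd}]=G_S(x,z')\theta_e\rho_eG^e(z,y)$.
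\end{proof}

Finally, we recall Newman's Gaussian inequality~\cite{N}: for $|A|$ odd,
\begin{equation}\label{eq:gauss}
\langle\sigma_x\sigma_A\rangle\le\sum_{y\in A}G(x,y)\langle\sigma_{A\setminus\{y\}}\rangle.
\end{equation}

\subsection{Opening a line}
Given the parities of both currents, the edges are independent. An edge on which both currents are even is open with probability $\theta_e^2$, and every other edge is open. So a whole line can be opened at a cost that does not depend on $n$.

\begin{shaded}
\begin{lemma}\label{lem:line}
Consider $\Gamma$, or $\Gamma$ with one edge deleted. Let $\ell$ be a line, $\Cc=\Cc(x)$, and $\Psi\ge0$ a function of vertex sets. Then
\[
\Pb^{xy,\vn}[\Psi(\Cc\cup\ell);\,\Cc\cap\ell\ne\vn]\le e^{4dK+4s}\,\Pb^{xy,\vn}[\Psi(\Cc);\,\ell\subset\Cc].
\]
In particular,
\begin{equation}\label{eq:hit}
\Pb^{xy,\vn}[\Cc\cap\ell\ne\vn]\le C\int_\ell G(x,z)G(z,y)\dd z.
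\end{equation}
\end{lemma}
\end{shaded}

\begin{proof}
Let $\Cc^+$ be the cluster of $x$ when all temporal edges of $\ell$ are declared open. Given $\Cc$, the currents in $\Cc^\co$ are independent and sourceless. The spatial edges touching $\ell$ have total coupling at most $2dK$. So each current vanishes on those in $\Cc^\co$ with probability at least $e^{-2dK}$. If both do and $\Cc$ meets $\ell$, then $\Cc^+=\Cc\cup\ell$. The left side is therefore at most $e^{4dK}\Pb^{xy,\vn}[\Psi(\Cc^+);\ell\subset\Cc^+]$.

Now condition on all parities and on the currents off the temporal edges of $\ell$. This determines $\Cc^+$. With probability at least $\tht^{2n}=e^{-4s}$ these edges are all open, and then $\Cc=\Cc^+$. For \eqref{eq:hit}, take $\Psi=1$ and average \eqref{eq:one} over the points of $\ell$.
\end{proof}

\subsection{The gradient in terms of currents}
For $e=uv$, let $\Ac_e$ be the event that both currents are even on $e$ and that $u$ is not connected to $v$ without using $e$. Define
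\begin{equation}\label{eq:T}
T_e(x,y)=\Pb^{ux,vy}[\Ac_e]=\rho_e^2\,\Pb_e^{ux,vy}[u\ncn v]=\frac{\Pb^{ux,vy}[u\ncn v]}{1-\theta_e^2}.
\end{equation}
By switching, $\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle^e=\Pb_e^{xy\sd uv,\vn}[u\ncn v]$. On this event, $u$ is connected to one of $x,y$ and $v$ to the other. Switching once more and using \eqref{eq:del}, we get
\begin{equation}\label{eq:der}
\frac{\partial G(x,y)}{\partial\theta_e}=T_e(x,y)+T_e(y,x)=\frac1{\theta_e}\Pb^{xy,\vn}[e\text{ is pivotal for }x\cn y].
\end{equation}
For a function $f\ge0$ on $\Gamma$, let
\[
T_e[f]=\iint f(x)f(y)T_e(x,y)\dd x\dd y.
\]
We regard $F=1/\chi$ as a constant function. Since $\partial_K\ths=(1-\ths^2)/n$ and $\partial_s\tht=-2\tht/n$, translation invariance gives
\begin{equation}\label{eq:ab}
a=(1-\ths^2)\,T_e[F]\quad(e\text{ spatial}),\qquad b=4\tht\,T_e[F]\quad(e\text{ temporal}).
\end{equation}
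Thus, for a spatial edge $uv$, the number $a$ is the probability of $\{u\ncn v\}$ under the probability measure $F^2\iint\Pb^{ux,vy}\dd x\dd y$.

\section{Proof of the differential inequalities}\label{s:diff}
We prove the four parts of Proposition~\ref{prp:diff} in turn. The second follows the argument of Aizenman and Graham~\cite{AG}, whose quantum version is due to Bj\"ornberg~\cite{B13}. We gain in the constants by keeping track of the deleted edge.

\begin{proof}[Proof of \eqref{eq:d1}]
We have just seen that $0\le a\le1$ and $b\ge0$. Let $e=uv$ be temporal, and let $\gamma=G^e(u,v)\ge e^{-2s}$. By time reflection, $G^e(u,\cdot)$ and $G^e(v,\cdot)$ have the same integral $\chi^e$. By \eqref{eq:del}, $\chi=\rho_e(1+\tht)\chi^e$. With $\Cc=\Cc(u)$, \eqref{eq:cond} gives
\begin{equation}\label{eq:Tt}
T_e(x,y)=\rho_e^2\,\Pb_e^{ux,\vn}[G^e_{\Cc^\co}(v,y)].
\end{equation}
By \eqref{eq:one}, this is at most
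\[
\rho_e^2\,\Pb_e^{ux,\vn}[v\notin\Cc]\,G^e(v,y)=\rho_e^2\big(G^e(u,x)-\gamma G^e(v,x)\big)G^e(v,y).
\]
Integration gives $b\le4\tht(1+\tht)^{-2}(1-\gamma)\le1-\gamma$, as required. Since $1/\rho_e\le1+\gamma$, we also obtain
\begin{equation}\label{eq:brho}
b/\rho_e\le\min\{2b,\,1-e^{-4s}\}.\qedhere
\end{equation}
\end{proof}

The next two proofs share one estimate. Let $e=z'z$ be any edge, $\Cc=\Cc(u)$ and $\Cc'=\Cc(z')$. Using \eqref{eq:cond} for $\Cc$, switching between $u$ and $z$, and then using \eqref{eq:cond} for $\Cc'$, we find
\begin{align}
\Pb^{ux,\vn}[G_{\Cc^\co}(y,z');\,z\in\Cc]
&=\Pb^{ux\sd z'y,\vn}[u\cn z\cn x,\ z'\cn y,\ z\ncn z']\notag\\
&=\Pb^{z'y,\vn}[G_{\Cc'^\co}(u,z)\,G_{\Cc'^\co}(z,x)]\notag\\
&\le G^e(u,z)\,(1-\theta_e^2)\,T_e(y,x).\label{eq:swap}
\end{align}
In the last step, $G_{\Cc'^\co}(u,z)\le G^e(u,z)$ because $z'\in\Cc'$.

\begin{proof}[Proof of \eqref{eq:d2}]
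Let $uv$ be a spatial edge and $\Cc=\Cc(u)$. By \eqref{eq:cond},
\[
1-a=F^2\iint\Pb^{ux,\vn}[G(y,v)-G_{\Cc^\co}(y,v)]\dd x\dd y.
\]
By \eqref{eq:one}, the event $y\in\Cc$ contributes $FW$. If $y\notin\Cc$, we apply Lemma~\ref{lem:simon} with $S=\Cc^\co$, and then \eqref{eq:swap}. This gives
\[
1-a\le FW+\sum_{e=(z',z)}\theta_e\rho_e(1-\theta_e^2)\,T_e[F]\,G^e(u,z)G^e(z,v),
\]
where the sum is over oriented edges. Since $\sum_zG(u,z)G(z,v)=nW$ and $\ths\le K/n$, the spatial edges contribute at most $2dKaW$.

For a temporal edge $e$, \eqref{eq:del} implies
\[
\rho_e^2(1+\tht^2)\sum_{z\in e}G^e(u,z)G^e(z,v)\le\sum_{z\in e}G(u,z)G(z,v).
\]
The right side sums to $2nW$ over unoriented temporal edges. Their contribution is therefore at most
\[
\frac b{4\rho_e}\,\frac{1-\tht^2}{1+\tht^2}\,2nW=\frac b{2\rho_e}\,n\tanh\Big(\frac{2s}n\Big)W\le\frac b{\rho_e}\,sW.
\]
Now use \eqref{eq:brho}.
\end{proof}

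\begin{proof}[Proof of \eqref{eq:d3}]
Let $e=uv$ be a temporal edge on the line $\ell$. The points $y\in\ell$ contribute at most $F$ to $T_e[F]$. For $y\notin\ell$, we use \eqref{eq:Tt}. Lemma~\ref{lem:simon} in the graph $\Cc^\co$ gives
\[
G^e_{\Cc^\co}(y,v)\le\frac Kn\sum_{z'z}G_{(\Cc\cup\ell)^\co}(y,z'),
\]
where the sum is over the $2dn$ spatial edges with $z\in\ell$. By Lemma~\ref{lem:line},
\[
\rho_e^2\,\Pb_e^{ux,\vn}[G_{(\Cc\cup\ell)^\co}(y,z')]
\le C\rho_e^2\,\Pb_e^{ux,\vn}[G_{\Cc^\co}(y,z');\ell\subset\Cc]
\le C\,\Pb^{ux,\vn}[G_{\Cc^\co}(y,z');z\in\Cc].
\]
For the second inequality, we restored $e$ with two even currents, which does not change $\Cc$ when $\ell\subset\Cc$. Applying \eqref{eq:swap} and integrating, we get $T_e[F]\le F+2dKCa$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:d4}]
We turn a configuration counted by $a$ into one with many pivotal temporal edges. Let $uv$ be a spatial edge and $m=\lceil\varepsilon n\rceil$. Let $I$ be the segment of the line of $u$ formed by $m$ edges on each side of $u$.

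Consider the probability measure $F^2\iint\Pb^{ux,vy}\dd x\dd y$. The probability that $x$ or $y$ lies in $I$ is at most $2F$. For a spatial edge $zz'$, \eqref{eq:gauss} gives
\[
F\int\Pb^{ux}[\nb(zz')]\dd x=\frac KnF\int\langle\sigma_x\sigma_u\sigma_z\sigma_{z'}\rangle\dd x\le\frac{3K}n.
\]
Hence the event
\[
\mathcal G=\{u\cn x,\ v\cn y,\ u\ncn v,\ x,y\notin I,\text{ and no open spatial edge touches }I\}
\]
has mass at least $a-C\varepsilon-2F$. We switch the sources to $(ux\sd vy,\vn)$ and proceed in three steps.

First, on $\mathcal G$ the parity of $\nb_2$ is constant along $I$. Given the multigraph $\nb_1+\nb_2$, the current $\nb_2$ comes from a uniformly chosen even subgraph, and this parity is a linear function of that subgraph over $\Z/2\Z$. So it is even with probability at least $1/2$. In that case $\nb_1$ is odd on one half of $I$ and even on the other.

Second, condition on all parities and on the currents off the even half. Then $\mathcal G$ is a decreasing event, since on it the connections $u\cn x$ and $v\cn y$ are made by odd edges. By Harris' inequality, given $\mathcal G$, the even half contains a closed edge with probability at least $1-\tht^{2m}\ge1-e^{-4s\varepsilon}$.

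Third, raise $\nb_1(uv)$ from $0$ to $1$. This multiplies the weight by $K/n$ and changes the sources to $(xy,\vn)$. All $m$ edges of the odd half of $I$ are now pivotal for $x\cn y$.

Sum over the $n|\Lambda|$ translates of $uv$. In a given configuration, a temporal edge arises in this way at most twice, because $u$ must be the nearest endpoint of an open spatial edge above or below it. By \eqref{eq:der} and \eqref{eq:ab}, each temporal edge is pivotal with mass $b/2$ under $F^2\iint\Pb^{xy,\vn}\dd x\dd y$. Therefore
\[
\frac b2\ge\frac m2\cdot\frac Kn\cdot\frac12(1-e^{-4s\varepsilon})\max\{a-C\varepsilon-2F,\,0\}.\qedhere
\]
\end{proof}

\section{Continuity of the gradient up to the critical curve}\label{s:cont}
In $T_e[F]$, the two sources are spread over the whole torus. We replace $F$ by a finitely supported function $f$ that does not depend on $p$, since $T_e[f]$ is easily seen to be continuous.

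The plan of localizing the event and then moving the sources is that of Panis~\cite{P24}. The second-moment argument that moves a source comes from Aizenman and Duminil-Copin~\cite{ADC}. We need both steps uniformly in the time mesh, and for temporal as well as spatial edges, so we give direct proofs. Because our sources are averaged, positive definiteness of $G$ can take the place of the regular scales used in~\cite{ADC}.

In this section $d>4$, and $e=uv$ is a spatial or temporal edge with $u=\bm o$. For $R\ge1$, let $\Bb_R$ be the union of the lines over $B_R$. We call $f\ge0$ \emph{admissible} if $G*f\le2$ everywhere. The constant $F$ is admissible. We write $\Pb^{u,f}=\int f(x)\Pb^{ux}\dd x$, so that $T_e[f]=\Pb^{u,f}\otimes\Pb^{v,f}[\Ac_e]$.

\subsection{Localizing the event}
Let $\Ac_e^R\supset\Ac_e$ be the event that both currents are even on $e$ and that $u$ is not connected to $v$ within $\Bb_R$ without using $e$. Let
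\[
\tau_R=\int_{\Bb_R^\co}G(u,z)G(z,v)\dd z.
\]

\begin{shaded}
\begin{lemma}\label{lem:local}
For admissible $f$ and $1\le R'\le R$,
\[
0\le\Pb^{u,f}\otimes\Pb^{v,f}[\Ac_e^R]-T_e[f]\le C\big(|B_{R'}|\,\tau_R+\tau_{R'}\big).
\]
\end{lemma}
\end{shaded}

\begin{proof}
We work in the graph without $e$. Let $\Cc=\Cc(u)$, and let $\mathcal D$ be the event that $\nb_1$ alone does not connect $u$ to $v$ within $\Bb_R$. Switching between $x$ and $v$, and then using \eqref{eq:cond}, we get
\begin{align*}
\Pb^{ux,vy}[\Ac_e^R\setminus\Ac_e]&\le\Pb_e^{ux,vy}[u\cn v,\text{ but not within }\Bb_R]\\
&\le\Pb_e^{uv,xy}[\mathcal D;\,x\in\Cc]=\Pb_e^{uv,\vn}[G^e(x,y)-G^e_{\Cc^\co}(x,y);\,\mathcal D].
\end{align*}
Let $M$ be the number of lines that meet $\Cc$, and let $S\subset\Cc^\co$ be the union of all other lines. We claim that
\[
\iint f(x)f(y)\big(G^e(x,y)-G^e_S(x,y)\big)\dd x\dd y\le CM.
\]
The points $x\in S$ contribute at most $8dKM$, by Lemma~\ref{lem:simon} and admissibility. Each of the $M$ remaining lines $\ell$ contributes at most $2\int_\ell f$. This is at most $4e^{2s}$, because $e^{-2s}\int_\ell f\le G*f$ on $\ell$. The claim follows.

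It remains to bound $\Pb_e^{uv,\vn}[M;\mathcal D]$. By \eqref{eq:hit}, the lines outside $\Bb_{R'}$ contribute at most $C\tau_{R'}$. The others contribute at most $|B_{R'}|\,\Pb_e^{uv,\vn}[\mathcal D]$. Since $\nb_1$ connects $u$ to $v$, the cluster $\Cc$ leaves $\Bb_R$ on $\mathcal D$. So $\Pb_e^{uv,\vn}[\mathcal D]\le C\tau_R$, again by \eqref{eq:hit}.
\end{proof}

\subsection{Moving a source}
For a vertex $u$ and a function $f\ge0$, define
\begin{align*}
V_u(f)&=1-2(G*f)(u)+2\int G(u,y)f(y)(G*f)(y)\dd y,\\
\delta_{u,R}(f)&=\int G(u,y)f(y)\int_{\Bb_R}G(y,z)\dd z\dd y.
\end{align*}

\begin{shaded}
\begin{lemma}\label{lem:move}
Let $\phi$ take values in $[0,1]$ and depend only on the current on the edges inside $\Bb_R$. Then, for any vertex $u$,
\[
\big|\Pb^{u,F}[\phi]-\Pb^{u,f}[\phi]\big|\le\sqrt{V_u(f)}+C\delta_{u,R}(f).
\]
\end{lemma}
\end{shaded}

\begin{proof}
Let $\mathbb E$ be expectation under the probability measure $\Pb^{u,F}\otimes\Pb^\vn$, and let
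\[
N=\int f(y)\mathbf 1\{u\cn y\}\dd y.
\]
By \eqref{eq:one} and \eqref{eq:two}, $\mathbb E[(N-1)^2]\le V_u(f)$. Hence $\mathbb E[\phi(\nb_1)N]$ is within $\sqrt{V_u(f)}$ of $\Pb^{u,F}[\phi]$.

Let $\mathcal O$ be the event that $x\cn y$ without using edges inside $\Bb_R$. Switching on the other edges does not affect $\phi$, so
\[
\Pb^{ux,\vn}[\phi(\nb_1);\mathcal O]=\Pb^{uy,yx}[\phi(\nb_1);\mathcal O].
\]
The remaining masses are equal, by switching on all edges:
\[
\Pb^{ux,\vn}[u\cn y,\,\mathcal O^\co]=\Pb^{uy,yx}[\mathcal O^\co]\le C\,G(u,y)\int_{\Bb_R}G(y,z)G(z,x)\dd z.
\]
The inequality follows from \eqref{eq:hit}, because on $\mathcal O^\co$ the $\nb_2$-cluster of $y$ meets $\Bb_R$. So the right side bounds the difference between $\Pb^{ux,\vn}[\phi(\nb_1);u\cn y]$ and $\Pb^{uy}[\phi]\,G(y,x)$. Multiply by $Ff(y)$ and integrate over $x$ and $y$. This shows that $\mathbb E[\phi(\nb_1)N]$ is within $C\delta_{u,R}(f)$ of $\Pb^{u,f}[\phi]$.
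\end{proof}

We apply Lemma~\ref{lem:move} to the event $\Ac_e^R$, one current at a time, and combine it with Lemma~\ref{lem:local}. For admissible $f$, this gives
\begin{equation}\label{eq:approx}
\big|T_e[F]-T_e[f]\big|\le C\Big(|B_{R'}|\tau_R+\tau_{R'}+\sum_{z\in\{u,v\}}\big(\sqrt{V_z(f)}+\delta_{z,R}(f)\big)\Big).
\end{equation}

\subsection{Proof of Proposition~\ref{prp:cont}}\label{ss:end}
We now restore the index $L$, and $G$ again denotes the infinite-volume two-point function. By \eqref{eq:ab}, it suffices to prove the proposition with $T_e[F_L]$ in place of $\nabla F_L$. This follows from two statements about functions $f\ge0$ that are constant in time and finitely supported in space.

\begin{enumerate}
\item[(A)] For each such $f$, there is $C_f<\infty$ such that, for $p,p'\in\Rc$ near $p_0$,
\[
\limsup_{L\to\infty}\big|T_e[f](p)-T_e[f](p')\big|\le C_f|p-p'|.
\]
\item[(B)] For each $\varepsilon>0$, there is such an $f$ for which $\limsup_L|T_e[F_L]-T_e[f]|\le\varepsilon$ at every $p\in\Rc$ close enough to $p_0$.
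\end{enumerate}

\begin{proof}[Proof of (A)]
Two applications of \eqref{eq:gauss} give
\[
0\le\langle\sigma_A;\sigma_z\sigma_{z'}\rangle\le\sum_{x,y\in A}G_L(x,z)G_L(y,z'),
\]
where the left side may be taken in any subgraph of $\Gamma$. Also $|\nabla_p\theta_{zz'}|\le2/n$. By \eqref{eq:del} and the Schwarz inequality, both $\nabla_p\langle\sigma_A\rangle$ and $\nabla_p\langle\sigma_A\rangle^e$ are bounded by $C|A|^2\int G_L^2$. Since
\[
2T_e[f]=\rho_e^2\iint f(x)f(y)\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle^e\dd x\dd y,
\]
we get $|\nabla_pT_e[f]|\le C_f(1+\int G_L^2)$. Integrate this along the corner path from $p$ to $p'$. On each of its two segments, $G_L$ is dominated by its value at $p$ or at $p'$. At these two points, $\int G_L^2\to\int G^2$. This limit is bounded near $p_0$: use \eqref{eq:IR} if $p_0$ is critical, and $\int G^2\le\chi$ otherwise.
\end{proof}

\begin{proof}[Proof of (B)]
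Suppose first that $p_0\in\Rc$. Near $p_0$, all two-point functions are dominated by the one at a fixed point of $\Rc$, which is integrable. We have $T_e(x,y)\le G_L(u,x)G_L(v,y)$, and $F$ is continuous. So we may take $f=F(p_0)\mathbf 1_{\Bb_l}$ with $l$ large.

Now let $p_0=(K_0,s_0)$ be critical. By \eqref{eq:IR}, $\limsup_L\tau_R\le CR^{4-d}$ for $p\in\Rc$ near $p_0$. Fix $R'$ and then $R$ so that the first two terms of \eqref{eq:approx} are small. It remains to choose $f$.

The proof of (A) shows that $\bar G(x)$ is Lipschitz in $p\in\Rc$ near $p_0$, uniformly in $x\in\Z^d$. So it has a uniform limit $\bar G_0$ as $p\to p_0$. This limit is nonnegative and positive definite, and it vanishes at infinity by \eqref{eq:IR}. It dominates the time average of $G_{B_l}$ at $p_0$ for every $l$, because $G_{B_l}$ is continuous in $p$. Hence $\sum_x\bar G_0(x)=\infty$. On $\Z^d$, define
\[
h_l=\mathbf 1_{B_l}*\mathbf 1_{B_l},\qquad f_l=\frac{h_l}{(\bar G_0*h_l)(o)},\qquad U_l=\bar G_0*f_l.
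\]
These functions have the following properties.
\begin{itemize}
\item $U_l$ is positive definite, so $0\le U_l\le U_l(o)=1$. It vanishes at infinity.
\item $\max f_l=f_l(o)\to0$ as $l\to\infty$, since $h_l/h_l(o)\to1$ pointwise and $\sum\bar G_0=\infty$.
\item $U_l(e_1)\to1$. Indeed, $(1-\cos k_1)\hat G(0,k)\le1/(2K)$ by \eqref{eq:IR}, so $(\bar G*h_l)(o)-(\bar G*h_l)(e_1)\le h_l(o)/(2K)$. Letting $p\to p_0$ gives $1-U_l(e_1)\le f_l(o)/(2K_0)$.
\end{itemize}
For $z\in\{o,e_1\}$, the measure $\mu_l^z(y)=\bar G_0(y-z)f_l(y)$ therefore has mass at most $1$, and this mass tends to $1$. Moreover, $\mu_l^z(\psi)\to0$ for every function $\psi$ that vanishes at infinity.

Take $f=\frac1m\sum_{i=1}^mf_{l_i}$, and evaluate $V_z(f)$ and $\delta_{z,R}(f)$ with $\bar G_0$ as the time-averaged two-point function. We obtain
\[
V_z(f)=1-\frac2m\sum_iU_{l_i}(z)+\frac2{m^2}\sum_{i,j}\mu^z_{l_i}(U_{l_j}),\qquad
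\delta_{z,R}(f)=\frac1m\sum_i\mu^z_{l_i}(\bar G_0*\mathbf 1_{B_R}).
\]
Choose $l_1<l_2<\dots<l_m$ successively, so that for both values of $z$ and all $j<i$,
\[
U_{l_i}(z)\ge1-\frac1m,\qquad\mu^z_{l_i}(\bar G_0*\mathbf 1_{B_R})\le\frac1m,\qquad\mu^z_{l_i}(U_{l_j})\le\frac1m.
\]
Each of the $m(m+1)/2$ terms with $i\le j$ is at most $1$. Hence $V_z(f)\le4/m$ and $\delta_{z,R}(f)\le1/m$. Also $\bar G_0*f\le1$.

The function $f$ is finitely supported and constant in time. The convergences $G_L\to G$ and $\bar G\to\bar G_0$ are uniform. So, for every $p\in\Rc$ close enough to $p_0$ and all large $L$, the function $f$ is admissible on $\Gamma$, with $V_z(f)\le5/m$ and $\delta_{z,R}(f)\le2/m$ for $z\in\{u,v\}$. Taking $m$ large in \eqref{eq:approx} proves (B), and with it Proposition~\ref{prp:cont}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{A82} M.~Aizenman. Geometric analysis of $\varphi^4$ fields and Ising models. \emph{Comm. Math. Phys.} 86 (1982), 1--48.
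\bibitem{ADC} M.~Aizenman and H.~Duminil-Copin. Marginal triviality of the scaling limits of critical 4D Ising and $\phi_4^4$ models. \emph{Ann. of Math.} 194 (2021), 163--235.
\bibitem{AG} M.~Aizenman and R.~Graham. On the renormalized coupling constant and the susceptibility in $\phi_4^4$ field theory and the Ising model in four dimensions. \emph{Nuclear Phys. B} 225 (1983), 261--288.
\bibitem{B13} J.~E. Bj\"ornberg. Infrared bound and mean-field behaviour in the quantum Ising model. \emph{Comm. Math. Phys.} 323 (2013), 329--366.
\bibitem{BG} J.~E. Bj\"ornberg and G.~R. Grimmett. The phase transition of the quantum Ising model is sharp. \emph{J. Stat. Phys.} 136 (2009), 231--273.
\bibitem{CI} N.~Crawford and D.~Ioffe. Random current representation for transverse field Ising model. \emph{Comm. Math. Phys.} 296 (2010), 447--474.
\bibitem{DT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343 (2016), 725--745.
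\bibitem{DLS} F.~J. Dyson, E.~H. Lieb and B.~Simon. Phase transitions in quantum spin systems with isotropic and nonisotropic interactions. \emph{J. Stat. Phys.} 18 (1978), 335--383.
\bibitem{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. \emph{Comm. Math. Phys.} 50 (1976), 79--95.
\bibitem{GHS} R.~B. Griffiths, C.~A. Hurst and S.~Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. \emph{J. Math. Phys.} 11 (1970), 790--795.
\bibitem{HS} T.~Hara and G.~Slade. The lace expansion for self-avoiding walk in five or more dimensions. \emph{Rev. Math. Phys.} 4 (1992), 235--327.
\bibitem{KS} Y.~Kamijima and A.~Sakai. Mean-field behavior of the quantum Ising susceptibility and a new lace expansion for the classical Ising model. arXiv:2501.06592.
\bibitem{Li} E.~H. Lieb. A refinement of Simon's correlation inequality. \emph{Comm. Math. Phys.} 77 (1980), 127--135.
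\bibitem{MMS} A.~Messager and S.~Miracle-Sol\'e. Correlation functions and boundary conditions in the Ising ferromagnet. \emph{J. Stat. Phys.} 17 (1977), 245--262.
\bibitem{N} C.~M. Newman. Gaussian correlation inequalities for ferromagnets. \emph{Z. Wahrsch. Verw. Gebiete} 33 (1975), 75--93.
\bibitem{P24} R.~Panis. The incipient infinite cluster of the FK-Ising model in dimensions $d\ge3$ and the susceptibility of the high-dimensional Ising model. arXiv:2406.15243.
\bibitem{Si} B.~Simon. Correlation inequalities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.} 77 (1980), 111--126.
\bibitem{W26} Y.~Watanabe. A covering conjecture for the first Lee--Yang zero of the ferromagnetic Ising model. arXiv:2612.02542.
\end{thebibliography}

\end{document}
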